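# Obstructions to cocycle deformations for Hopf algebras with the dual Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni, Beattie and Menini showed that a Hopf algebra whose coradical $H$ is a finite dimensional sub-Hopf algebra becomes a bosonization $Q\#H$ after a gauge transformation. They left open whether a cocycle suffices and whether $Q$ is associative. We answer both questions negatively for every nontrivial $H$. A cocycle can fail to exist even in Gelfand–Kirillov dimension one, and their theorem fails for infinite dimensional $H$. For symmetric infinitesimal braidings we find the exact obstruction, by classifying the Hopf algebras and their cocycle deformations in terms of equivariant Manin pairs.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Hopf algebras that cannot be twisted to a biproduct. 4. Frames and cogroupoids. 5. Quantization of connected cogroupoids. 6. The main theorems.

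## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero, and let $A$ be a Hopf algebra over $K$ whose coradical $H$ is a sub-Hopf algebra. We call $A$ a *biproduct* if it has a Hopf algebra projection onto $H$, so that $A\cong R\#H$ for a connected braided Hopf algebra $R$. A basic strategy in classification is to obtain $A$ from a biproduct by twisting the multiplication with a cocycle. Enveloping algebras show that this biproduct cannot always be $\operatorname{gr}A$. The question studied by Ardizzoni, Beattie and Menini in [ABM1] is whether *some* cocycle deformation of $A$ is a biproduct.

In [ABM2] they proved a substitute. If $\dim H<\infty$, then there is a gauge transformation $\zeta$ with $A^\zeta\cong Q\#H$, where $Q$ is a connected dual quasi-bialgebra in ${}^H_H\mathcal{YD}$. Their particular $\zeta$ need not be a cocycle, but in their examples another cocycle does the job. They also left open whether $Q$ is associative, or a braided bialgebra [ABM2, Remarks 4.9 and 5.6]. For finite dimensional $A$ a cocycle is expected to exist, and this is known in many cases; see [Ma, AG, AGu] and the related criterion in [AAM].

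Our first theorem shows that neither the conclusion nor the finiteness hypothesis of [ABM2] can be improved in general.

**Theorem I.**

- **(a)** *For every cosemisimple Hopf algebra $H\ne K$ there is a Hopf algebra $A$ with coradical $H$, finitely generated over $H$, with the following property. Whenever $\zeta$ is a gauge transformation and $A^\zeta\cong Q\#H'$ with $Q$ connected, $Q$ is not associative. In particular, no cocycle deformation of $A$ is a biproduct.*
- **(b)** *There is a pointed Hopf algebra with group $C_2\times\mathbb Z^2$, affine of finite Gelfand–Kirillov dimension, that is not gauge equivalent to the bosonization of any connected dual quasi-bialgebra.*
- **(c)** *There is a Hopf algebra generated by an abelian group of order $8$ and four skew-primitive elements, none of whose cocycle deformations is a biproduct.*
- **(d)** *There is a noetherian pointed Hopf algebra with group $C_4$ and Gelfand–Kirillov dimension one, none of whose cocycle deformations is a biproduct.*

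Our second theorem explains the failure when $H$ is semisimple and the braiding of the infinitesimal braiding $V$ of $A$ has square one. Then $V$ lies in a symmetric fusion subcategory $\mathcal E\subseteq{}^H_H\mathcal{YD}$. To $\mathcal E$ we attach finite groups $\Gamma'\subseteq\Gamma$ in Subsection 2.3.

A *Manin pair over $\Gamma$* is a metric Lie superalgebra $\mathfrak d$ with a pronilpotent Lagrangian subalgebra $\mathfrak u$ and a compatible action of $\Gamma$. A *complement* is a Lagrangian subalgebra $\mathfrak l$ with $\mathfrak d=\mathfrak u\oplus\mathfrak l$. Details are in Subsection 2.4. An *$H$-isomorphism* is one that is the identity on $H$, and an *$H$-cocycle* is a cocycle that is trivial on $H\otimes H$.

**Theorem II.** *Let $H$ be semisimple. Consider the Hopf algebras with coradical $H$ and infinitesimal braiding in $\mathcal E$.*

- **(a)** *Their $H$-isomorphism classes correspond bijectively to the Manin pairs $(\mathfrak d,\mathfrak u)$ over $\Gamma$ with a $\Gamma'$-stable complement $\mathfrak l$, taken up to isomorphism and up to moving $\mathfrak l$ by $\exp(\mathfrak u^{\Gamma'})$.*
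- **(b)** *Two of them are $H$-cocycle deformations of one another, up to $H$-isomorphism, if and only if their Manin pairs over $\Gamma$ are isomorphic.*
- **(c)** *Such a Hopf algebra is a cocycle deformation of a biproduct if and only if its Manin pair has a $\Gamma$-stable complement.*

No finiteness is assumed of $A$ or $V$. Thus the question of [ABM1] becomes a fixed point problem for a finite group acting on the solutions of a classical Yang–Baxter equation.

Part (a) is proved by constructing the following bijections between equivalence classes, where $X=\Gamma/\Gamma'$.

$$
\begin{array}{ccccc}
\text{Hopf algebras}&\overset{4.2}{\longleftrightarrow}&X\text{-frames}&\overset{4.4}{\longleftrightarrow}&\Gamma\text{-cogroupoids on }X\\
&&&&\updownarrow{\scriptstyle 5.2}\\
&&\text{Manin pairs with complements}&\overset{5.3}{\longleftrightarrow}&\text{Poisson }\Gamma\text{-cogroupoids on }X
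\end{array}
$$

Parts (b) and (c) come from replacing $X$ by $X\sqcup X$ and by a point.

For $H=K$, part (a) is the classification of Etingof and Gelaki [EG], which rests on Etingof–Kazhdan quantization [EK]. Our Section 5 uses the nerves of Pulmann and Ševera [PS], who also discuss Poisson Hopf algebroids. That formal quantization carries classical twists to quantum twists is known [EH, Še]; see also [Ri]. What we add is the reduction of an arbitrary semisimple coradical to equivariant cogroupoids, and the resulting description of cocycle deformations. The idea behind the examples, a non-invariant bivector with invariant Schouten square, is that of Drinfeld's modified Yang–Baxter equation [D1]. We do not settle the finite dimensional question for general braidings.

Section 2 fixes notation. Section 3 constructs the examples and is independent of the later sections. Section 4 passes from Hopf algebras to cogroupoids, and Section 5 from cogroupoids to Lie theory. The main theorems are assembled in Section 6.

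## 2. Preliminaries

We use Sweedler notation and write $*$ for convolution. A *form* is a linear map to $K$. We often use two facts from [Mo, 5.2.10]. A map that is convolution invertible on the coradical is convolution invertible. Consequently, a bialgebra whose coradical is a sub-Hopf algebra has a bijective antipode.

### 2.1. Gauge transformations

Let $(D,m,\alpha)$ be a dual quasi-bialgebra with reassociator $\alpha$. A gauge transformation is a unital invertible form $v$ on $D\otimes D$. The twist $D^v$ has the same coalgebra, and

$$m^v=v*m*v^{-1},\qquad \alpha^v=(\varepsilon\otimes v)*v(D\otimes m)*\alpha*v^{-1}(m\otimes D)*(v^{-1}\otimes\varepsilon).\tag{2.1}$$

We have $(D^w)^v=D^{v*w}$. If $k$ is an invertible form on $D$ with $k(1)=1$, then

$$k^{-1}*\mathrm{id}*k\colon D^v\to D^{v^k}\ \text{ is an isomorphism, where }\ v^k=(k\otimes k)*v*(k^{-1}m).\tag{2.2}$$

A *cocycle* on a bialgebra $A$ is a gauge transformation $\sigma$ for which $A^\sigma$ has trivial reassociator. Equivalently, the product $a\circ b=\sigma(a_{(1)},b_{(1)})a_{(2)}b_{(2)}$ is associative. We call the resulting algebra $Z$ the *Galois object* of $\sigma$. The comultiplication of $A$ is an algebra map both as $Z\to Z\otimes A$ and as $Z\to A^\sigma\otimes Z$.

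### 2.2. Bosonization

We use the following results of [ABM2]. In (B2)–(B4), $H$ is semisimple.

**(B1)** [Proposition 5.3] For a dual quasi-bialgebra $Q$ in ${}^H_H\mathcal{YD}$, the smash coproduct $Q\#H$ is a dual quasi-bialgebra with product $(r\#h)(s\#l)=r(h_{(1)}\cdot s)\#h_{(2)}l$. Hence it is an $H$-bimodule under multiplication, it is associative if $Q$ is, and $\pi=\varepsilon\otimes H$ is a multiplicative coalgebra map. If $Q$ is connected, the coradical of $Q\#H$ is $H$.

**(B2)** [Lemma 2.15] Every $H$-linear form $f$ on $Q^{\otimes n}$ extends uniquely to an $H$-bilinear, $H$-balanced form $\hat f$ on $(Q\#H)^{\otimes n}$. All such forms arise in this way, and $f\mapsto\hat f$ preserves convolution.

Restriction to $(Q\#1)^{\otimes n}$ shows that this extension is compatible with the formulas for $\alpha^v$ and $v^k$. It also gives $(Q\#H)^{\hat w}=Q^w\#H$ when $w$ is colinear.

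**(B3)** [Lemma 2.5, Theorem 4.1] The map $\Psi(f)=(H\otimes f)\rho$ identifies $H$-linear forms on a Yetter–Drinfeld module $M$ with Yetter–Drinfeld maps $M\to(H,\mathrm{ad},\Delta)$. It preserves convolution.

Suppose that $Q$ is connected and that $\kappa\colon Q\to H$ is $H$-linear, unital and counital, with
$$\Delta\kappa(r)=\kappa(r^{(1)})r^{(2)}_{\langle-1\rangle}\otimes\kappa(r^{(2)}_{\langle0\rangle}).$$
Then $\kappa=k^{-1}*\Psi(k)$ for a unital $H$-linear form $k$.

**(B4)** [Proposition 5.7 and Section 6] Every Hopf algebra with coradical $H$ is $H$-isomorphic to $(Q\#H)^{\hat v}$ for some connected $Q$ and some $H$-linear gauge transformation $v$.

### 2.3. Symmetric subcategories

Let $H$ be semisimple and let $\mathcal E$ be a symmetric fusion subcategory of ${}^H_H\mathcal{YD}$. We allow arbitrary direct sums of its objects.

By Deligne's theorem [De], there are a finite group $\Gamma$ and a central element $\iota$ with $\iota^2=1$ such that $\mathcal E$ is the category of super vector spaces with a $\Gamma$-action in which $\iota$ acts by parity. We fix such an identification and suppress Koszul signs. All $\Gamma$-sets will be finite and nonempty, with $\iota$ acting trivially.

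**Lemma 2.1.** *There is a transitive $\Gamma$-set $X$ such that, naturally in $M\in\mathcal E$, the $H$-linear forms on $M$ correspond to the equivariant families $(f_x)_{x\in X}$ of even forms on the super vector space $M$. This correspondence respects tensor products of forms, hence convolution. Colinear forms correspond to constant families.*

*Proof.* The object $(H,\mathrm{ad},\Delta)$ is a commutative algebra in ${}^H_H\mathcal{YD}$. Its largest subobject $L$ lying in $\mathcal E$ is therefore a finite dimensional commutative superalgebra with $\Gamma$-action, and $L^\Gamma=K$.

The nilradical of $L$ is $\Gamma$-stable, so it gives a left coideal of $H$ consisting of nilpotent elements. The counit vanishes on this coideal, which forces it to be zero. Hence $L=K^X$ for a transitive $\Gamma$-set $X$.

By (B3), $H$-linear forms on $M$ are the morphisms $M\to L$. Finally, $\Psi(f\otimes g)=m_H(\Psi f\otimes\Psi g)$, and $f$ is colinear exactly when $\Psi(f)$ has values in $K1$. ∎

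We let $\Gamma'$ be the stabilizer of a fixed point of reference in $X$.

### 2.4. Manin pairs

A *Manin pair over $\Gamma$* consists of:

- a Lie superalgebra $\mathfrak d$ with an even, supersymmetric, invariant, nondegenerate form;
- a pronilpotent Lagrangian subalgebra $\mathfrak u$;
- an action of $\Gamma$ preserving these data, with $\iota$ acting by parity.

If $\dim\mathfrak u=\infty$, we require $\mathfrak u$ to be open and linearly compact, the operations to be continuous, and $\mathfrak d/\mathfrak u$ to be the continuous dual of $\mathfrak u$. Tensor powers of $\mathfrak u$ are then completed.

Let $U$ be the prounipotent supergroup of $\mathfrak u$. Its group of $K$-points is $\exp(\mathfrak u_0)$, and it acts on $\mathfrak d$. We use Drinfeld's correspondences [D1, D3].

**(D1)** Multiplicative Poisson bivectors $\Pi$ on $U$ correspond to Lie superbialgebra structures on $\mathfrak u$, that is, to triples $(\mathfrak d,\mathfrak u,\mathfrak l)$ with $\mathfrak l$ a complement.

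**(D2)** The Lagrangian subspaces complementary to $\mathfrak u$ are the graphs $\mathfrak l_r$ of the even elements $r\in\Lambda^2\mathfrak u$. Write $r^L$ and $r^R$ for the left and right invariant bivectors with value $r$ at $1$. Then $\mathfrak l_r$ is a subalgebra if and only if $\Pi+r^L$ is Poisson. In that case $\Pi+r^L-r^R$ corresponds to $(\mathfrak d,\mathfrak u,\mathfrak l_r)$. Right translation by $g^{-1}$ takes $\Pi+r^L$ to $\Pi+r'^L$, where $\mathfrak l_{r'}=\operatorname{Ad}(g)\mathfrak l_r$.

The usual proofs apply in the prounipotent super setting. They consist of tensor identities and the integration of a 1-cocycle, and a continuous cocycle integrates on each finite dimensional unipotent quotient.

## 3. Hopf algebras that cannot be twisted to a biproduct

For a form $f$ on a coalgebra $C$, put $D_f(b)=f(b_{(1)})b_{(2)}-b_{(1)}f(b_{(2)})$. The transpose of $D_f$ is the inner derivation $\operatorname{ad}f$ of $C^*$.

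### 3.1. An algebra with two commuting derivations

Let $W\neq0$ be a finite dimensional vector space. Let $E'$ be the algebra of operators on $M=Km_0\oplus W\oplus Km_1$ of the form

$$\begin{pmatrix}\chi&\alpha&\gamma\\0&a&\beta\\0&0&\chi\end{pmatrix},\qquad \chi,\gamma\in K,\quad \alpha\in W^*,\quad\beta\in W,\quad a\in\operatorname{End}W.$$

Put $e=\operatorname{diag}(1,0,1)$. Choose $x$ with only an entry $\alpha$ and $y$ with only an entry $\beta$, where $\alpha(\beta)=1$. Then $z=xy=[x,y]$ is central, and $eE'e=Ke+Kz$.

Make $P=M\oplus Kp$ an $E'$-bimodule as follows. The left action is the natural one on $M$ and is given by the character $\chi$ on $p$. The right action on all of $P$ is given by $\chi$. Let $E=E'\oplus P$ with $P^2=0$, and let $J$ be the radical of $E$.

Define $\partial_1,\partial_2\in\operatorname{End}E$ to be zero on $E'$ and on $W$, and put

$$\partial_1p=m_0,\quad\partial_1m_0=\partial_1m_1=0,\qquad\partial_2m_1=p,\quad\partial_2m_0=\partial_2p=0.$$

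These restrict to bimodule endomorphisms of $P$, so they are derivations of $E$. They commute with $\operatorname{ad}E'$, and $[\partial_1,\partial_2]=\operatorname{ad}z$. Therefore

$$d_1=\partial_1+\operatorname{ad}x,\qquad d_2=\partial_2-\operatorname{ad}y$$

are commuting nilpotent derivations with values in $J$.

**Lemma 3.1.** *Let $e'\in E$ be an idempotent congruent to $e$ modulo $J$.*

1. *If two derivations $d_i+\operatorname{ad}f_i$ $(i=1,2)$ both annihilate $e'$, they do not commute.*
2. *If two automorphisms $\operatorname{Ad}(w_i)\exp(d_i)$ $(i=1,2)$ both fix $e'$, they do not commute.*

*Proof.* The idempotents $e'$ and $e$ are conjugate. Conjugating by an inner automorphism changes a derivation or an automorphism only by an inner one. So we may assume $e'=e$.

Write the given maps as $\partial_i+\operatorname{ad}f_i'$, respectively $\operatorname{Ad}(w_i')\exp(\partial_i)$. Since $\partial_ie=0$, the elements $f_i'$ and $w_i'$ commute with $e$. Hence the maps preserve $eP=ePe=\langle m_0,p,m_1\rangle$.

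On this space $f_i'$ and $w_i'$ act through their components in $eEe=Ke+Kz+eP$. The restrictions therefore have the form $\partial_i+\gamma_iz$, respectively $(1+\gamma_iz)(1+\partial_i)$, where $z$ denotes left multiplication. On $eP$ we have $z^2=z\partial_i=\partial_iz=0$. In both cases the commutator is thus $[\partial_1,\partial_2]=z\ne0$. ∎

We shall apply this as follows. Let $C\subseteq A$ be a subcoalgebra with $C^*=E$ or $E'$, such that $\chi$ is evaluation at $1$. Suppose that $A^\zeta\cong Q\#H'$ with $Q$ connected. By (B1) we obtain a multiplicative coalgebra map $\pi\colon A^\zeta\to H'$ that is bijective on coradicals.

Let $\lambda$ be the normalized integral on $H'$. Then

$$e'=\lambda\pi|_C$$

is an idempotent congruent to $e$ modulo the radical. If $s\in A$ is primitive, then $\pi(s)=0$, because $H'$ is cosemisimple. Also $\zeta^{-1}(s,b)=-\zeta(s,b)$ and $\zeta^{-1}(b,s)=-\zeta(b,s)$, so that

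$$s\cdot_\zeta b-b\cdot_\zeta s=sb-bs+D_f(b),\qquad f=\zeta(s,-)-\zeta(-,s).\tag{3.1}$$

Thus $\pi$ annihilates the right side of (3.1).

### 3.2. An example for every coradical

Let $H\ne K$ be a cosemisimple Hopf algebra. Choose a simple subcoalgebra $D\neq K1$ and write $D^*=\operatorname{End}W$. The coalgebra $C=E^*$ has coradical $C_0=K1\oplus D\subseteq H$.

Let $B$ be the algebra obtained by freely adjoining to $H$ a basis of a complement of $C_0$ in $C$. Choose this basis adapted to the coradical filtration. The comultiplications of $H$ and $C$ make $B$ a filtered bialgebra with zeroth term $H$. So $B$ is a Hopf algebra with coradical $H$.

The transposes of $d_1,d_2$ are coderivations of $C$ vanishing on $C_0$. Extend them to derivations $\delta_1,\delta_2$ of $B$ vanishing on $H$. These commute and are coderivations, since both properties can be checked on generators.

**Proposition 3.2.** *Let $A=B\rtimes K[s_1,s_2]$, where $s_1,s_2$ are commuting primitive elements with $[s_i,b]=\delta_i(b)$ for $b\in B$. If $A^\zeta\cong Q\#H'$ with $Q$ connected, then $Q$ is not associative.*

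*Proof.* As a coalgebra, $A=B\otimes K[s_1,s_2]$, so its coradical is $H$. By (3.1), the commutator with $s_i$ in $A^\zeta$ preserves $C$. Its transpose has the form $d_i+\operatorname{ad}f_i$ and annihilates $e'$.

Since every $D_f$ vanishes on primitive elements, (3.1) also shows that $s_1$ and $s_2$ commute in $A^\zeta$. If $Q$ were associative, then $A^\zeta$ would be associative, and the two commutator operators would commute. This contradicts Lemma 3.1(1). ∎

If $H$ is commutative and finite dimensional, we can replace $B$ by its abelianization $H\otimes S(C/C_0)$. The same proof then gives an example of finite Gelfand–Kirillov dimension.

**Proposition 3.3.** *Take $H=K[C_2]$ and the commutative version of $B$. Let $A=B\rtimes\mathbb Z^2$, where the generators act by $\exp\delta_1$ and $\exp\delta_2$. Then no $A^\zeta$ is isomorphic to $Q\#H'$ with $Q$ connected.*

*Proof.* Suppose otherwise. Twisting does not change products of grouplikes, so $H'=K[G]$ with $G=C_2\times\mathbb Z^2$. By (B1), the maps $c_g(b)=g\cdot_\zeta b\cdot_\zeta g^{-1}$ define an action of $G$. Since $G$ is abelian, $\pi c_g=\pi$.

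Let $g$ be the $i$th generator of $\mathbb Z^2$. For a unit $l\in E$, write $I_l=l*\mathrm{id}*l^{-1}$ for the corresponding automorphism of $C$. With $l=\zeta(g,-)$ and $r=\zeta(-,g)$ we have, for $b\in C$,

$$g\cdot_\zeta b=\big(\exp(\delta_i)I_l(b)\big)g,\qquad b\cdot_\zeta g=I_r(b)g.$$

Hence $c_g|_C=I_r^{-1}\exp(\delta_i)I_l$. Its transpose has the form $\operatorname{Ad}(w_i)\exp(d_i)$ and fixes $e'$. The two transposes commute, contrary to Lemma 3.1(2). ∎

### 3.3. An example generated by grouplikes and skew-primitives

Let $G$ be the abelian group of order $8$ generated by $g_1,g_2$, with $g_1^2=g_2^2=h$ and $h^2=1$. Let $\widetilde B$ be generated by $G$ and $v_1,v_2$, with relations

$$g_1v_1=-v_1g_1,\quad g_1v_2=v_2g_1,\quad g_2v_i=-v_ig_2,\quad a:=v_1^2\text{ and }b:=v_2^2\text{ are central}.$$

It is a Hopf algebra with $\Delta v_i=v_i\otimes1+g_i\otimes v_i$. The elements $a$ and $b$ are $(1,h)$-skew-primitive.

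The element $w=v_1v_2+v_2v_1$ commutes with $v_1$ and $v_2$. These two elements generate the generic Clifford algebra, which is free over the polynomial ring $K[a,b,w]$ with basis $1,v_1,v_2,v_1v_2$. We have

$$\Delta w=w\otimes1+2v_2g_1\otimes v_1+g_1g_2\otimes w,$$

and the three summands anticommute pairwise. So $c=w^2/4$ satisfies

$$\Delta c=c\otimes1+bh\otimes a+1\otimes c.$$

Thus $B=K[G]\otimes K[a,b,c]$ is a commutative sub-Hopf algebra. Its subcoalgebra $C=\langle1,h,bh,a,c\rangle$ has dual $E'$, with $\dim W=1$. The elements $x,y,z$ are dual to $bh,a,c$.

Extend $x$ and $y$ to the $\varepsilon$-derivations $\varepsilon\,\partial/\partial b$ and $\varepsilon\,\partial/\partial a$ of $B$. Then $D_x$ and $D_y$ are derivations and coderivations of $B$. They commute on $G$, and they commute on $C$ because $z$ is central in $E'$. Hence they commute on $B$.

Let $A'=B\rtimes K[s,t]$, where $s,t$ are commuting primitive elements acting by $D_x,D_y$. Form the amalgamated free product

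$$A=\widetilde B*_BA'.$$

The quotients $\widetilde B/B$ and $A'/B$ are free $B$-modules on either side. By Cohn's theorem [Co], flatness of these quotients implies that both factors embed in $A$. The Hopf algebra $A$ is generated by $G$ and the skew-primitive elements $v_1,v_2,s,t$, so its coradical is $K[G]$.

**Proposition 3.4.** *No cocycle deformation of $A$ is a biproduct.*

*Proof.* Suppose that $A^\sigma$ is a biproduct, and let $Z$ be the Galois object of $\sigma$. On $C$ put

$$x'=x+\sigma(s,-)-\sigma(-,s),\qquad y'=y+\sigma(t,-)-\sigma(-,t).$$

For $q\in C$ we have

$$s\circ q-q\circ s=x'(q_{(1)})q_{(2)}-q_{(1)}x(q_{(2)}),$$

and similarly for $t$. The element $s\circ t-t\circ s$ is a scalar, so these two operators on $C$ commute. Their transposes are $f\mapsto x'f-fx$ and $f\mapsto y'f-fy$. Applying the commutator of the transposes to $1\in E'$ gives

$$[x',y']=[x,y]=z.$$

By (3.1), the commutators with $s$ and $t$ in $A^\sigma$ restrict to $D_{x'}$ and $D_{y'}$ on $C$. Hence $x'$ and $y'$ commute with $e'$. The algebra $e'E'e'\cong eE'e$ is commutative, so $e'[x',y']e'=0$. But $e'ze'=z\neq0$, a contradiction. ∎

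### 3.4. An example of Gelfand–Kirillov dimension one

Let $A$ be generated by $g,a,c$ with relations

$$g^4=1,\quad ga=-ag,\quad a^2=1-g^2,\quad gc=cg,\quad ca-ac=-2a(1+g^2).$$

The first three relations define an $8$-dimensional algebra $T$. The rule $g\mapsto0$, $a\mapsto-2a(1+g^2)$ defines a derivation of $T$, because $a^2(1+g^2)=0$. So $A$ is an Ore extension of $T$. It is noetherian of Gelfand–Kirillov dimension one.

Set

$$\Delta g=g\otimes g,\qquad\Delta a=a\otimes1+g\otimes a,\qquad\Delta c=c\otimes1+ag\otimes a+g^2\otimes c.$$

These formulas are coassociative and respect the first four relations. Modulo those relations,

$$\Delta[c,a]=[c,a]\otimes1+g^3\otimes[c,a]-2a^2g\otimes a+2ag^2\otimes a^2.\tag{3.2}$$

It follows that $[c,a]+2a(1+g^2)$ is $(1,g^3)$-skew-primitive. Thus $A$ is a bialgebra. The filtration with $\deg g=0$, $\deg a=1$, $\deg c=2$ shows that it is a Hopf algebra with coradical $K[C_4]$.

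**Proposition 3.5.** *No cocycle deformation of $A$ is a biproduct.*

*Proof.* Suppose that $\pi\colon A^\sigma\to K[C_4]$ is a Hopf projection. Then $(\pi\otimes\mathrm{id})\Delta$ grades the Galois object as an algebra, $Z=\bigoplus_kZ_k$. The right coaction $\rho=\Delta$ preserves each $Z_k$.

An element $q$ with $\rho(q)=q\otimes k'$ is a multiple of $k'$, and so lies in $Z_{k'}$. Hence:

$$\text{if }q\in Z_k,\ \rho(q)=q\otimes k'\text{ and }k'\ne k,\text{ then }q=0.\tag{3.3}$$

We write products in $Z$ by juxtaposition. Let $\gamma$ be $g$ regarded as an element of $Z$; it is a unit. Let $\alpha$ be the component of $a$ in $Z_g$. Let $\kappa$ and $\beta$ be $\sigma(g,g)$ times the components in $Z_{g^2}$ of $c$ and of $ag\in A$. Then

$$\rho(\alpha)=\alpha\otimes1+\gamma\otimes a,\qquad\rho(\beta)=\beta\otimes g+\gamma^2\otimes ag,\qquad\rho(\kappa)=\kappa\otimes1+\beta\otimes a+\gamma^2\otimes c.$$

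Apply (3.3) in turn to $\beta-\alpha\gamma$, to $\gamma\alpha+\alpha\gamma$, to $\alpha^2+\gamma^2$, and to $\gamma\kappa-\kappa\gamma$. This gives

$$\beta=\alpha\gamma,\qquad\gamma\alpha=-\alpha\gamma,\qquad\alpha^2=-\gamma^2,\qquad\gamma\kappa=\kappa\gamma.$$

For $\omega=\kappa\alpha-\alpha\kappa$, the computation that gave (3.2) now yields

$$\rho(\omega)=\omega\otimes1-2\gamma^3\otimes ag^2+2\alpha\gamma^2\otimes(1-g^2).$$

Thus $\omega+2\alpha\gamma^2\in Z_{g^3}$ is coinvariant, and it vanishes by (3.3). Consequently

$$\kappa\alpha^2-\alpha^2\kappa=\omega\alpha+\alpha\omega=-4\alpha^2\gamma^2=4\gamma^4\ne0.$$

This is impossible, since $\alpha^2=-\gamma^2$ commutes with $\kappa$. ∎

## 4. Frames and cogroupoids

From now on $H$ is semisimple, and $\mathcal E,\Gamma,X$ are as in Subsection 2.3.

### 4.1. Hopf algebras from frames

**Definition 4.1.** Let $Y$ be a $\Gamma$-set. A *$Y$-frame* is a pair $(Q,v)$. Here $Q$ is a connected dual quasi-bialgebra in $\mathcal E$, and $v=(v_y)_{y\in Y}$ is an equivariant family of even gauge transformations such that each $Q^{v_y}$ has trivial reassociator.

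Equivalence of frames is generated by three moves:

1. isomorphism in $\mathcal E$;
2. $(Q,v)\mapsto(Q^w,(v_y*w^{-1}))$, where $w$ is a $\Gamma$-invariant gauge transformation;
3. $v_y\mapsto v_y^{k_y}$ as in (2.2), where $(k_y)$ is an equivariant family of even unital forms on $Q$.

By Lemma 2.1, the family in an $X$-frame is a single $H$-linear gauge transformation $v$. We put

$$A(Q,v)=(Q\#H)^{\hat v}.$$

By (B2) this is a bialgebra with coradical $H$, hence a Hopf algebra.

**Proposition 4.2.**

1. *The map $(Q,v)\mapsto A(Q,v)$ induces a bijection from equivalence classes of $X$-frames to $H$-isomorphism classes of Hopf algebras with coradical $H$ and infinitesimal braiding in $\mathcal E$.*
2. *$A(Q,v)$ is a biproduct if and only if $(Q,v)$ is equivalent to a frame with constant family.*
3. *Up to $H$-isomorphism, the $H$-cocycle deformations of $A(Q,v)$ are the algebras $A(Q,v')$, where $(Q,v')$ is an $X$-frame.*

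*Proof.* (1) The diagram of a Hopf algebra with infinitesimal braiding $V\in\mathcal E$ embeds in the tensor coalgebra of $V$. The object $Q$ in (B4) is isomorphic to the diagram in the semisimple category ${}^H_H\mathcal{YD}$, so it lies in $\mathcal E$. This proves surjectivity. By (B2) and (2.2), the three moves preserve the $H$-isomorphism class.

Let $f\colon A(Q,v)\to A(Q',v')$ be an $H$-isomorphism. It is an $H$-bilinear coalgebra map $Q\#H\to Q'\#H$. Therefore $\kappa=\pi'f|_{Q\#1}$ satisfies the hypotheses of (B3), and $\kappa=k^{-1}*\Psi(k)$ for some $k$. This says that

$$\pi'f=\pi\circ(\hat k^{-1}*\mathrm{id}*\hat k).$$

After move 3 we may thus assume $\pi'f=\pi$. Then $f=f_0\#H$ for a coalgebra isomorphism $f_0$ in $\mathcal E$. After move 1, $f$ is the identity.

Now apply $\pi$ to the common multiplication and restrict to $Q\otimes Q$. We obtain $v*\Psi(v^{-1})=v'*\Psi(v'^{-1})$. So $w=v'^{-1}*v$ satisfies $\Psi(w)=w$, which means that it is colinear. Hence $Q'=Q^w$ and $v'=v*w^{-1}$. This is move 2.

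(2) If $v$ is constant, then $A(Q,v)=Q^v\#H$ is a biproduct. Conversely, a biproduct $R\#H$ equals $A(R,\varepsilon)$, and (1) applies.

(3) The algebra $A(Q,v')$ is the twist of $A=A(Q,v)$ by the $H$-cocycle extending $v'*v^{-1}$. For the converse, by (B2) it suffices to replace an $H$-cocycle $\sigma$ by an $H$-bilinear, $H$-balanced one. We average, as in [AAGMV].

The Galois object $Z$ of $\sigma$ contains $H$ as a subalgebra. Let $\Lambda,\Lambda'$ be two copies of the normalized integral in $H$, and define

$$\gamma(a)=\Lambda_{(1)}\circ\big(S(\Lambda_{(2)})\,a\,\Lambda'_{(1)}\big)\circ S(\Lambda'_{(2)}).$$

The map $\gamma\colon A\to Z$ is right $A$-colinear and is the identity on $H$, so it is convolution invertible. It is $H$-bilinear, because $h\Lambda_{(1)}\otimes S(\Lambda_{(2)})=\Lambda_{(1)}\otimes S(\Lambda_{(2)})h$. Its cocycle

$$\sigma'(a,b)=\gamma(a_{(1)})\circ\gamma(b_{(1)})\circ\gamma^{-1}(a_{(2)}b_{(2)})$$

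is therefore $H$-bilinear and $H$-balanced. We have $\sigma'=\sigma^{k}$ with $k=\varepsilon\gamma$. So (2.2) gives an $H$-isomorphism $A^{\sigma}\cong A^{\sigma'}$. ∎

### 4.2. Cogroupoids from frames

We use the following version of the notion in [Bi].

**Definition 4.3.** A *cogroupoid* on a finite set $Y$ consists of nonzero superalgebras $B_{xy}$ $(x,y\in Y)$ and algebra maps

$$\Delta^z_{xy}\colon B_{xy}\to B_{xz}\otimes B_{zy},\qquad\varepsilon_x\colon B_{xx}\to K,$$

that are coassociative and counital.

- It is *connected* if the units $1_{xy}$ span the coradical of the coalgebra $B=\bigoplus B_{xy}$.
- It is *Poisson* if the $B_{xy}$ are commutative Poisson superalgebras and the $\Delta^z_{xy}$ are Poisson maps.
- A *$\Gamma$-cogroupoid* on a $\Gamma$-set carries an action by compatible isomorphisms $B_{xy}\to B_{\gamma x,\gamma y}$, with $\iota$ acting by parity.

A $Y$-frame gives a connected $\Gamma$-cogroupoid $B(Q,v)$. Each $B_{xy}$ is $Q$ with product $v_x*m*v_y^{-1}$, and each $\Delta^z_{xy}$ is $\Delta_Q$. The products are associative because both $v_x$ and $v_y$ trivialize the reassociator.

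**Proposition 4.4.** *This construction induces a bijection from equivalence classes of $Y$-frames to isomorphism classes of connected $\Gamma$-cogroupoids on $Y$.*

*Proof.* Move 2 does not change $B(Q,v)$. Move 3 changes it by the isomorphism $k_x^{-1}*\mathrm{id}*k_y$. So the map is well defined.

*Surjectivity.* Let $B$ be a connected $\Gamma$-cogroupoid and put $n=|Y|$. We first construct an equivariant family of even unital forms $\varepsilon_{xy}$ on the $B_{xy}$ with

$$\varepsilon_{xx}=\varepsilon_x,\qquad\varepsilon_{xz}*\varepsilon_{zy}=\varepsilon_{xy}.\tag{4.1}$$

Let $J\subseteq B^*$ be the annihilator of the coradical. Power series in elements of $J$ converge. Choose any equivariant family of even unital forms $\varphi_{xy}$. Then $n^{-1}\sum\varphi_{xy}$ is idempotent modulo $J$. Iterating $p\mapsto3p^2-2p^3$ lifts it to an invariant idempotent $p$. Put

$$c=n\sum_x\varepsilon_xp\varepsilon_x\in1+J,\qquad\varepsilon_{xy}=n\,c^{-1/2}\varepsilon_xp\varepsilon_yc^{-1/2}.$$

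The element $np\varepsilon_zc^{-1}p$ is an idempotent of $pB^*p$ congruent to $p$ modulo $J$, so it equals $p$. This gives (4.1).

The maps $B_{xy}\to B_{x'y'}$ given by $b\mapsto\varepsilon_{xx'}(b_{(1)})b_{(2)}\varepsilon_{y'y}(b_{(3)})$ form a transitive system of isomorphisms. They identify all the $B_{xy}$ with one connected coalgebra $C$ in $\mathcal E$, and all the $\Delta^z_{xy}$ with $\Delta_C$.

Let $m_{xy}$ be the resulting products on $C$, and put $\sigma_{xy}=\varepsilon m_{xy}$. Multiplicativity of $\Delta$ gives

$$m_{xy}=\sigma_{xz}*m_{zy}=m_{xz}*\sigma_{zy},\qquad\sigma_{xy}=\sigma_{xz}*\sigma_{zy},\qquad\sigma_{xx}=\varepsilon.$$

Since $m_{xy}$ is associative, $\sigma_{xy}$ is a cocycle on $B_{yy}$, and $B_{xx}=(B_{yy})^{\sigma_{xy}}$.

Now set $v_x=n^{-1}\sum_y\sigma_{xy}$. These forms are unital, hence invertible, and $\sigma_{xy}=v_x*v_y^{-1}$. It follows that $Q=(B_{xx})^{v_x^{-1}}$ is independent of $x$. So $Q$ is a dual quasi-bialgebra in $\mathcal E$, and $B=B(Q,v)$.

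*Injectivity.* Let $(f_{xy})\colon B(Q,v)\to B(Q',v')$ be an isomorphism. The forms $t_{xy}=\varepsilon f_{xy}$ satisfy $t_{xz}*t_{zy}=t_{xy}$. Averaging as above gives $t_{xy}=k_x*k_y^{-1}$ for an equivariant family $(k_x)$.

Then $k_x^{-1}*f_{xy}*k_y$ is independent of $x,y$ and is a coalgebra isomorphism in $\mathcal E$. After moves 3 and 1, all the $f_{xy}$ are identities. Applying $\varepsilon$ to the products gives $v_x*v_y^{-1}=v'_x*v_y'^{-1}$. So $w=v_x'^{-1}*v_x$ is independent of $x$, and the frames differ by move 2. ∎

The proof also applies with $\Gamma$ trivial and no condition on parity. It shows that every connected cogroupoid has the form $(C,m_{xy})$, with products respecting the coradical filtration $(C_n)$. Since $C$ is connected, there are bijective filtered antipodes $B_{xy}\to B_{yx}$.

**Lemma 4.5.** *In a connected cogroupoid, the commutator maps $C_m\otimes C_n$ into $C_{m+n-1}$. In a connected Poisson cogroupoid the same holds for the bracket.*

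*Proof.* Let $\beta$ be either operation. It vanishes when an argument is $1$, and

$$\Delta\beta(a,b)=\beta(a_{(1)},b_{(1)})\otimes a_{(2)}b_{(2)}+b_{(1)}a_{(1)}\otimes\beta(a_{(2)},b_{(2)}).$$

Let $a\in C_m$ and $b\in C_n$ with $m,n\ge1$. By induction on $m+n$, the right side lies in $C_0\otimes C+C\otimes C_{m+n-2}$. Hence $\beta(a,b)\in C_{m+n-1}$. ∎

## 5. Quantization of connected cogroupoids

### 5.1. Nerves

Let $\mathsf{Br}_Y$ be the linear braided monoidal category freely generated by commutative algebras indexed by $Y$. Let $\mathsf{Inf}_Y$ be the linear infinitesimally braided category freely generated by commutative algebras indexed by $Y$ whose products annihilate the infinitesimal braiding $t$. In both categories the objects are words in $Y$. We picture a word as a row of strands colored by its letters.

A *nerve* on either category is a linear lax monoidal functor $N$ to super vector spaces with three properties:

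- it is compatible with the braiding, respectively with the symmetry and $t$ (where $t=0$ on super vector spaces);
- $N(\emptyset)=N(y)=K$, and $N(xy)\neq0$;
- the maps $N(y_0y_1)\otimes\dots\otimes N(y_{n-1}y_n)\to N(y_0\cdots y_n)$, obtained by merging equal neighbors, are bijective.

For one color, Pulmann and Ševera prove that $N\mapsto N(\bullet\bullet)$ is an equivalence from nerves on $\mathsf{Br}$ to Hopf superalgebras with bijective antipode. It is likewise an equivalence from nerves on $\mathsf{Inf}$ to Poisson Hopf superalgebras [PS, Theorems 3.4 and 5.1].

The nerve of a Hopf superalgebra $T$ has one tensor factor $T$ between each two consecutive strands, and generating morphisms act by fixed composites of the structure maps:

- Merging two strands applies the counit.
- Inserting a strand applies the comultiplication, or the unit at either end.
- The lax structure inserts the unit.
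- A crossing acts on the adjacent factors $a\otimes b\otimes c$ by splitting $a$ and $c$ and multiplying their inner halves with $S^{\pm1}(b)$.
- The morphism $t$ acts by the first order variation of the double crossing, in which each term contains the bracket once.

**Lemma 5.1.** *For finite $Y$, the rule $B_{xy}=N(xy)$ gives an equivalence from nerves on $\mathsf{Br}_Y$ to cogroupoids on $Y$ with bijective antipodes. It also gives an equivalence from nerves on $\mathsf{Inf}_Y$ to Poisson cogroupoids with antipodes.*

*Proof.* The formulas above make sense for a cogroupoid $B$, if the factor between strands colored $x$ and $y$ is $B_{xy}$. Call the resulting data $N_B$. To check that they define a nerve, form

$$T=\bigoplus_{\tau\in S_Y}\ \bigotimes_{y\in Y}B_{y,\tau y},$$

where $S_Y$ is the symmetric group. The structure maps of $B$ make $T$ a Hopf superalgebra, and a Poisson one in the Poisson case. Its nerve is

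$$N_T(\bullet^n)=\bigoplus_{(\tau_1,\dots,\tau_n)\in S_Y^n/S_Y}\ \bigotimes_{i\in Y}N_B\big(\tau_1(i)\cdots\tau_n(i)\big).\tag{5.1}$$

The generating morphisms act on each summand factor by factor, and $t$ acts by the Leibniz rule.

Fix $o\in Y$ and permutations $\tau_y$ with $\tau_y(o)=y$. Label each strand of color $y$ by $\tau_y$, and evaluate on tensors whose factors other than the one at $o$ are units. Every relation for $N_T$ then gives the corresponding relation for $N_B$. Hence $N_B$ is a nerve.

Conversely, given a nerve $N$, the right side of (5.1) with $N$ in place of $N_B$ defines a nerve with one color. Here merging differently labeled strands gives zero, and inserting a strand sums over its labels. By [PS], this is the nerve of its value on two strands. The same evaluation shows that $B=(N(xy))$ satisfies the required axioms and that $N\cong N_B$. Both constructions are functorial. ∎

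### 5.2. Applying an associator

**Proposition 5.2.** *Connected cogroupoids on $Y$ and connected Poisson cogroupoids on $Y$ form equivalent categories. The equivalence preserves the underlying filtered super vector spaces and the associated graded cogroupoid. It commutes with pullback along maps $Y'\to Y$, and so extends to $\Gamma$-cogroupoids.*

*Proof.* Fix a Drinfeld associator $\Phi$ over $K$. It identifies the prounipotent completion of the operad of parenthesized braids with the operad of parenthesized chord diagrams [D2, BN].

Consider a linear category that is complete with respect to a tensor ideal $I$. The associator matches braided structures whose double braiding is the identity modulo $I$ with infinitesimally braided structures having $t\in I$. Under this correspondence the braiding is the symmetry times $e^{t/2}$, and the associativity constraint is modified by $\Phi$.

The notions of commutative algebra on the two sides agree. Indeed, invariance of the iterated products under pure braids is equivalent to their annihilating all chords. In that case $\Phi$ and $e^{t/2}$ have no effect on them. The conditions on a lax monoidal functor to super vector spaces also agree, since both say that the lax structure commutes with the operad.

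Complete $\mathsf{Br}_Y$ at the tensor ideal generated by the double braidings minus the identity. Complete $\mathsf{Inf}_Y$ at the tensor ideal generated by $t$. By the preceding paragraphs, the two completions have the same universal property, and so are equivalent. This equivalence is natural in $Y$, and modulo the ideals it is the identity.

Let $B$ be connected, of either kind. All structure maps of $N_B$ respect the coradical filtration. By Lemma 4.5, $\operatorname{gr}B$ is commutative with zero bracket, so its nerve annihilates the ideal $I$. Thus $I$ lowers filtration degree. The filtration is exhaustive and bounded below, so $N_B$ extends to the completion.

Transport $N_B$ to the other completion. The underlying filtered spaces and the associated graded functor do not change. In particular, the maps in the definition of a nerve remain bijective.

By Lemma 5.1 we obtain a cogroupoid of the other kind. Its associated graded cogroupoid is $\operatorname{gr}B$, so it is connected and has the same coradical filtration. The two transports are mutually inverse, functorial, and natural in $Y$. ∎

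### 5.3. Poisson cogroupoids and Manin pairs

Consider Manin pairs over $\Gamma$ with an equivariant family of complements $(\mathfrak l_y)_{y\in Y}$. Call two of them *equivalent* if they are isomorphic after a move $\mathfrak l_y\mapsto\operatorname{Ad}(g_y)\mathfrak l_y$, where $(g_y)$ is an equivariant family in $\exp(\mathfrak u_0)$.

**Proposition 5.3.** *These equivalence classes correspond bijectively to the isomorphism classes of connected Poisson $\Gamma$-cogroupoids on $Y$. The correspondence is compatible with pullback along maps of $\Gamma$-sets.*

*Proof.* Let $B$ be such a cogroupoid. It is the function algebra of a groupoid whose vertex groups are prounipotent supergroups. We first trivialize this groupoid equivariantly.

The algebra $\operatorname{gr}B_{xy}\cong\operatorname{gr}B_{xx}$ is free supercommutative. Hence $B_{xy}$ is free supercommutative on a space of generators stable under the stabilizer of $(x,y)$. So the groupoid has an equivariant family of $K$-points $g_{xy}$.

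Suppose that the defects $g_{xz}g_{zy}g_{xy}^{-1}$ lie in the $n$th term of the closed descending central series. Modulo the next term, they form an equivariant 2-cocycle on the simplex $Y$ with values in a vector space. Averaging over one vertex writes it as the coboundary of an equivariant 1-cochain. Correcting the $g_{xy}$ by an equivariant lift of this cochain moves the defects into the next term. These corrections converge, so we may assume that $g_{xz}g_{zy}=g_{xy}$.

The groupoid is now $Y\times U\times Y$, with $\Gamma$ acting on $U$ by automorphisms. The same argument one degree lower describes the isomorphisms between two such groupoids. They are the maps

$$h\mapsto g_xf(h)g_y^{-1},\tag{5.2}$$

where $(g_y)$ is an equivariant family and $f$ is an equivariant isomorphism of supergroups.

The brackets are Poisson bivectors $\Pi_{xy}$ on $U$, subject to

$$\Pi_{xy}(gh)=\Pi_{xz}(g)h+g\Pi_{zy}(h).$$

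Put $r_{xy}=\Pi_{xy}(1)$ and choose $o\in Y$. This equation is equivalent to the multiplicativity of $\Pi_{oo}$ together with

$$r_{xy}=r_{xz}+r_{zy},\qquad\Pi_{xy}=\Pi_{oo}+r_{oy}^L-r_{ox}^R.$$

By (D1), $\Pi_{oo}$ defines a Manin pair with a complement. By (D2), the graphs $\mathfrak l_y$ of the $r_{oy}$ are complements too.

Also by (D2), the doubles obtained from different choices of $o$ are canonically identified. The additivity of the $r_{xy}$ makes these identifications transitive. Hence $\Gamma$ acts on the Manin pair, and the family $(\mathfrak l_y)$ is equivariant.

Conversely, a family of complements defines bivectors $\Pi_{xy}$ by the displayed formula. They are Poisson by (D2), applied with $\mathfrak l_x$ as the reference complement.

Finally, in (5.2) the map $f$ corresponds to an isomorphism of Manin pairs. By (D2), the translations replace $\mathfrak l_y$ by $\operatorname{Ad}(g_y)\mathfrak l_y$. Compatibility with pullback is clear from the construction. ∎

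## 6. The main theorems

*Proof of Theorem I.* Parts (a), (c) and (d) are Propositions 3.2, 3.4 and 3.5.

For (b), take the algebra $B\rtimes\mathbb Z^2$ of Proposition 3.3. The commutative algebra $B$ is generated by the finite dimensional $\mathbb Z^2$-stable space $C$. So the smash product is affine and has polynomial growth. ∎

*Proof of Theorem II.* Propositions 4.4, 5.2 and 5.3 give, for every $\Gamma$-set $Y$, a bijection

$$\{Y\text{-frames}\}/\!\sim\ \longleftrightarrow\ \{(\mathfrak d,\mathfrak u,(\mathfrak l_y)_{y\in Y})\}/\!\sim.\tag{6.1}$$

These bijections commute with pullback along maps of $\Gamma$-sets.

(a) Take $Y=X=\Gamma/\Gamma'$. An equivariant family of complements is the same as one $\Gamma'$-stable complement. An equivariant family $(g_x)$ is the same as one element of $\exp(\mathfrak u^{\Gamma'})$. Now apply Proposition 4.2(1).

(b) By Proposition 4.2(3), two of our Hopf algebras are $H$-cocycle deformations of one another exactly when they come from the two restrictions of an $(X\sqcup X)$-frame. By (6.1), this happens exactly when they come from two families of complements in a single Manin pair over $\Gamma$.

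(c) Suppose that $\pi\colon A^\sigma\to H^\sigma$ is a Hopf projection. Twisting further by $\sigma^{-1}|_{H\otimes H}\circ(\pi\otimes\pi)$ gives an $H$-cocycle deformation of $A$ that is again a biproduct. So it suffices to consider $H$-cocycles.

By Proposition 4.2(2), the biproducts are the Hopf algebras whose frames are pulled back from the one-point $\Gamma$-set. By (6.1), they correspond to the Manin pairs with a $\Gamma$-stable complement. The assertion now follows from (b). ∎

**Remark 6.1.** Every step preserves associated graded objects. So the diagram of $A$, as a Hopf algebra in $\mathcal E$, is $\operatorname{gr}\mathcal O(U)$. If $\dim\mathfrak u<\infty$, then $A$ is affine of Gelfand–Kirillov dimension $\dim\mathfrak u_0$.

**Remark 6.2.** The condition that $\mathfrak l_r$ be a subalgebra is quadratic in $r$, and its quadratic term is the Schouten bracket $[r,r]$. If $\mathfrak u$ is abelian, the complements form an affine space, and averaging produces a $\Gamma$-stable one.

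For the Hopf algebra of Subsection 3.4, we have $\Gamma=C_4$ and $\Gamma'=C_2$. The Lie superalgebra $\mathfrak u$ is spanned by an odd element $\eta$ and the central element $[\eta,\eta]$. The even part of $\Lambda^2\mathfrak u$ is the line spanned by $\eta^2$, on which a generator of $\Gamma$ acts by $-1$. There are exactly two complements, and this generator interchanges them.
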